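\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem*{crossthm}{Theorem~\ref{theo:cross}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\domieq}{\succcurlyeq}
\DeclareMathOperator{\INT}{int}
\DeclareMathOperator{\arccot}{arccot}

\title{Spatial Skyline Points by Sorting and Inserting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bhattacharya, Bishnu, Cheong, Das, Karmakar, and Snoeyink showed that
  the skyline points among $n$ sites in the plane, with respect to
  their distances to $m$ locations, can be found in
  $O((n+m)\log(n+m))$ time. We give a simpler proof. Seen from the
  convex hull of the locations, the region dominated by a site is
  bounded by the graph of a function of one variable, and two such
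  graphs cross at most twice. After sorting the sites, we maintain the
  lower envelope of these functions by overwriting one interval per
  skyline point. The algorithm needs no Voronoi diagram, no tentative
  prune-and-search, and no perturbation of the input.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a clinic is to serve a set $S$ of $m$ villages, and that
it can be built at any one of a set $P$ of $n$ sites. The villages will
disagree about the best site. They will all agree to drop a site~$p$,
however, if moving the clinic to another site~$q$ shortens the trip for
some village and lengthens it for none. In this case $q$
\emph{dominates}~$p$. The sites that survive are the \emph{skyline
points} of~$P$ with respect to the \emph{locations}~$S$, and our task
is to list them.

\paragraph{Prior Work.}

Skylines were brought to databases by B\"orzs\"onyi et al.~\cite{bks},
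and the spatial version is due to Sharifzadeh and Shahabi~\cite{ss}.
The latter observed that only the convex hull of~$S$ matters, and that
all sites inside it are skyline points. Son et al.~\cite{son} find the
$k$ skyline points of a planar instance in $O(n(k\log m+\log n))$ time
once the hull is known.

Bhattacharya et al.~\cite{source} obtained the bound
$O((n+m)\log(n+m))$, and theirs is the only proof of it that we know.
They lift the sites to cones in~$\R^3$ and read the lower envelope of
the cones as an additively weighted Voronoi diagram for a convex
distance function. They then halve the cones, perturb the weights, and
sweep each of the two resulting diagrams, following Biniaz et
al.~\cite{biniaz} and McAllister et al.~\cite{mks}. To schedule its
events, the sweep must find the Voronoi vertices of three sites in
$O(\log m)$ time. This step is imported from~\cite{biniaz,mks}, and
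rests in turn on the tentative prune-and-search method of Kirkpatrick
and Snoeyink~\cite{ks}.

\paragraph{Results.}

We prove the same deterministic bound, for all inputs, from scratch.
We take for granted only sorting, balanced search trees, planar convex
hulls, and the usual binary searches on a convex polygon.

The saving comes from working with the dominated regions themselves.
In Section~\ref{sec:views} we show that their boundaries cross at most
twice. This replaces a planar diagram, whose vertices depend on three
sites, by a list of intervals, whose endpoints depend on two. In
Section~\ref{sec:algo} we build that list by insertions, with no event
queue. The $d$-dimensional Voronoi characterization of~\cite{source} is
not needed for this, but we include its short proof.

Several ingredients are borrowed. The boundaries in question are parts
of the classical orthotomic curves~\cite{bg} of the convex hull. That
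curves crossing at most twice bound a union of linear complexity is the
theme of Kedem et al.~\cite{klps}. Chomicki et al.~\cite{cggl} presort
objects so that dominators come first. Sorting functions by their value
at one end of the domain, so that each takes over a single interval of
the envelope, is a known device; see for instance Brewer and
Wang~\cite{bw}. Finally, the simultaneous search of two sorted lists in
Lemma~\ref{lem:primitives} is the one used to find the median of two
sorted arrays; compare the two-function searches in~\cite{ks}.

\section{Preliminaries}
\label{sec:prelim}

Let $K$ be the convex hull of~$S$, and let $h(v)=\max_{s\in K}s\cdot v$
be its support function. For any two points $q$ and~$x$, write
$q\domieq x$ if $|q-s|\le|x-s|$ for all $s\in S$. Two sites are
\emph{incomparable} if this relation holds in neither direction. Put
\begin{equation}
  \label{eq:phi}
  \varphi_q(x)=\min_{s\in K}\bigl(|x-s|^2-|q-s|^2\bigr)
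  =|x|^2-|q|^2-2h(x-q).
\end{equation}
The expression being minimized is affine in~$s$, so the minimum is
attained at a vertex of~$K$, namely one that is extreme in
direction~$x-q$. Consequently
\begin{equation}
  \label{eq:dom}
  q\domieq x \iff \varphi_q(x)\ge0,
  \qquad\text{and}\qquad
  q\domieq p \implies \varphi_q\ge\varphi_p \text{ everywhere}.
\end{equation}

Suppose that $K$ has an interior point~$o$. If $q\domieq p$ and
$q\ne p$, then $|p-s|^2-|q-s|^2$ is a non-constant affine function that
is non-negative on~$K$, and so $|q-o|<|p-o|$. Hence, for distinct
sites, $q\domieq p$ already means that $q$ dominates~$p$.

In the plane, the only other possibility is that $K$ is a segment or a
point. Then only the distances to the two ends of~$K$ matter, and we
need the minimal elements among $n$ pairs of numbers. We sort the pairs
lexicographically, treat equal pairs as one, and keep those whose
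second entry is smaller than all earlier second entries~\cite{klp}.
This settles the collinear case in $O(m+n\log n)$ time.

\section{Views of dominance}
\label{sec:views}

We look at the functions $\varphi_q$ first in the whole space, and then
along the rays that leave~$K$ perpendicularly. In the plane these rays
form a circle~$\Theta$. We will let $g_q(\theta)$ be the height at
which the ray~$\theta$ enters the region dominated by~$q$, and call
$\theta$ a \emph{tie} of $q$ and~$r$ if $g_q(\theta)=g_r(\theta)$. The
goal of the section is the following statement.

\begin{crossthm}
  The ties of two incomparable sites $q$ and $r$ form two disjoint
  closed arcs of~$\Theta$, each possibly a single ray. The set
  $\{g_q<g_r\}$ is one of the two open arcs between them.
\end{crossthm}

\subsection{Dominance and Voronoi cells in $\R^d$}

As in~\cite{source}, sites with the same distances to all of~$S$ are
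identified in this subsection. Place the origin in the relative
interior of~$K$. The convex set $M=\{v\mid 2h(v)\le1\}$ defines the
convex distance function
$d_M(p,x)=\inf\{\lambda>0\mid x-p\in\lambda M\}=2h(x-p)$. Give each
site~$p$ the additive weight~$|p|^2$. Its \emph{Voronoi cell} is the
set of~$x$ for which $p$ is the unique site minimizing
$d_M(p,x)+|p|^2$.

\begin{theo}[Bhattacharya et al.~\cite{source}]
  A site is a skyline point if and only if its Voronoi cell is
  non-empty.
\end{theo}
\begin{proof}
  By~\eqref{eq:phi}, the cell of~$p$ is the set where
  $\varphi_p>\varphi_q$ for all sites $q\ne p$. By~\eqref{eq:dom}, it
  is empty if $q\domieq p$ for one such~$q$. Otherwise
  $\varphi_q(p)<0=\varphi_p(p)$ for all of them, and the cell
  contains~$p$.
\end{proof}

\subsection{Dominance and heights above the hull}

From now on $K$ is a convex polygon with an interior point~$o$. A
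\emph{ray}~$\theta$ consists of a point $z\in\partial K$ and a unit
vector~$u$ with $u\cdot(z-s)\ge0$ for all $s\in K$. Its point at
\emph{height} $t\ge0$ is $\theta(t)=z+tu$. The rays form a topological
circle~$\Theta$, since $\theta(1)$ traces the closed curve at distance
one from~$K$. Every point of $\partial K$ lies on a ray. A point~$x$
outside~$K$ lies on exactly one; this ray starts at the point of~$K$
nearest to~$x$, and depends continuously on~$x$.

For each $s\in K$, the quantity
$|\theta(t)-s|^2=|z-s|^2+2t\,u\cdot(z-s)+t^2$ increases strictly and
without bound in~$t$. So does $\varphi_q(\theta(t))$, which starts at
$\varphi_q(z)\le-|q-z|^2\le0$. It therefore has a unique zero, which we
call~$g_q(\theta)$. The function~$g_q$ is continuous, because
$g_q(\theta)<t$ and $g_q(\theta)>t$ are the open conditions
$\varphi_q(\theta(t))>0$ and $\varphi_q(\theta(t))<0$.

\begin{obs}
  \label{obs:height}
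  Let $q$ and $r$ be sites.
  \begin{enumerate}
  \item[(i)] $q\domieq\theta(t)$ if and only if $t\ge g_q(\theta)$.
  \item[(ii)] If $q\domieq r$, then $g_q\le g_r$ on all of~$\Theta$.
  \item[(iii)] Let $\ell$ be a line supporting~$K$ at a point~$z$. Let
    $q^*$ be the mirror image of~$q$ in~$\ell$ if $q$ is on the same
    side of~$\ell$ as~$K$, and let $q^*=q$ otherwise. Let $\theta$ be a
    ray through~$q^*$. If $|q-z|<|r-z|$, then
    $g_q(\theta)<g_r(\theta)$.
  \end{enumerate}
\end{obs}
\begin{proof}
  Parts (i) and~(ii) follow from~\eqref{eq:dom}. In~(iii) the ray
  exists because $q^*\notin\INT K$. By construction $q\domieq q^*$. On
  the other hand $|q^*-z|=|q-z|<|r-z|$, so $\varphi_r(q^*)<0$ and
  $r\domieq q^*$ fails. Now apply~(i).
\end{proof}

\subsection{Crossings of two height functions}

\begin{theo}
  \label{theo:cross}
  The ties of two incomparable sites $q$ and $r$ form two disjoint
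  closed arcs of~$\Theta$, each possibly a single ray. The set
  $\{g_q<g_r\}$ is one of the two open arcs between them.
\end{theo}
\begin{proof}
  A common zero~$x$ of $\varphi_q$ and~$\varphi_r$ lies outside~$K$, as
  otherwise the choice $s=x$ in~\eqref{eq:phi} would give $q=x=r$.
  Sending $x$ to its ray is thus a continuous bijection from the common
  zeros to the ties.

  Apply a similarity so that $q=(0,1)$ and $r=(0,-1)$. Since the sites
  are incomparable, $K$ has vertices strictly above and strictly below
  the horizontal axis. By~\eqref{eq:phi}, $x=(X,Y)$ is a common zero if
  and only if
  \begin{equation}
    \label{eq:common}
    h(X,Y+1)=h(X,Y-1)=\tfrac12(X^2+Y^2-1).
  \end{equation}
  There is no solution with $X=0$. Indeed, $h(0,y)>0$ for $y\ne0$,
  which would force $|Y|>1$. Then $Y+1$ and $Y-1$ have the same sign,
  and the two values of~$h$ differ by homogeneity.

  Consider the half-plane $X>0$. We use as coordinates the angles
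  $-\pi/2<\beta<\alpha<\pi/2$ of the vectors $x-q$ and $x-r$, so that
  $\tan\alpha=(Y+1)/X$ and $\tan\beta=(Y-1)/X$. Let
  $H(\lambda)=h(1,\lambda)$. Dividing~\eqref{eq:common} by~$X$ turns it
  into
  \begin{equation}
    \label{eq:angles}
    H(\tan\alpha)=H(\tan\beta)=\cot(\alpha-\beta).
  \end{equation}
  The function~$H$ is convex and tends to $+\infty$ in both directions.
  Let $c_0$ be its minimum. For $c\ge c_0$, write the interval
  $\{H\le c\}$ as $[\tan b(c),\tan a(c)]$ with
  $a(c),b(c)\in(-\pi/2,\pi/2)$. Then $a$ increases and $b$ decreases,
  both continuously. With $\arccot$ taking values in $(0,\pi)$, the
  function
  \[
    \Delta(c)=a(c)-b(c)-\arccot c
  \]
  is therefore continuous and strictly increasing, and it tends
  to~$\pi$.

  The solutions of~\eqref{eq:angles} with common value $c>c_0$ are the
  pairs $(a(c),b(c))$ with $\Delta(c)=0$. Those with common value~$c_0$
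  correspond to the subintervals $[\beta,\alpha]$ of $[b(c_0),a(c_0)]$
  of length $\arccot c_0$. If $\Delta(c_0)<0$, there is one solution of
  the first kind and none of the second. If $\Delta(c_0)\ge0$, there is
  none of the first kind, and those of the second form a point or a
  closed segment in the $(\alpha,\beta)$-plane.

  The half-plane $X>0$ thus contributes exactly one closed arc of ties.
  By symmetry, $X<0$ contributes another, disjoint from the first. On
  each of the two open arcs that remain, $g_q-g_r$ has constant sign.
  Both signs occur, by Observation~\ref{obs:height}(iii) applied at a
  vertex closer to~$q$ and, with the roles exchanged, at a vertex
  closer to~$r$.
\end{proof}

\section{Computing the lower envelope of the heights}
\label{sec:algo}

We work in the real RAM model.\footnote{We solve quadratic equations,
but this is only a convenience. Angles are stored by their tangents and
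directions need not be normalized. Every number used is then algebraic
of bounded degree in a bounded number of input coordinates, so each
comparison can be made with $O(1)$ arithmetic operations.} We compute
$K$ in $O(m\log m)$ time and store its vertices in an array. In
$O(\log m)$ time we can then test whether a point is inside~$K$, and
find an extreme vertex in a given direction, the intersection of~$K$
with a line, or the point of~$K$ nearest to a given
point~\cite{cd,edels}. The last of these gives a ray through any point
not in~$\INT K$. Two rays are compared in constant time: first by the
vertex or edge on which they start, and then by their direction at the
vertex or their position on the edge.

We need two more searches of this kind.

\begin{lem}
  \label{lem:primitives}
  Each of the following can be computed in $O(\log m)$ time:
  \begin{enumerate}
  \item[(i)] for a site $q$ and a ray $\theta$, the height
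    $t=g_q(\theta)$ and a vertex $s$ of~$K$ with $|\theta(t)-s|=|q-s|$;
  \item[(ii)] for two incomparable sites, the endpoints of their two
    arcs of ties.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) It suffices to find~$s$, since $t$ is then the unique
  non-negative root of a quadratic equation. Let $\theta=(z,u)$. If $q$
  is on the line containing~$\theta$, the point sought is $q$ or
  $2z-q$, and any vertex extreme in direction~$u$ will do. Otherwise
  the vector $\theta(t)-q$ turns monotonically, by less than~$\pi$, as
  $t$ grows. The vertex attaining the minimum in~\eqref{eq:phi}
  therefore advances along a chain of~$K$, whose ends are extreme in
  the directions $z-q$ and~$u$. Each edge of the chain gives in
  constant time the height at which the vertex changes, and the sign
  of~$\varphi_q$ there. Binary search on these signs finds~$s$.

  (ii) We follow the proof of Theorem~\ref{theo:cross} for $X>0$,
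  applying the similarity to a vertex only when we read it. It suffices
  to find the extreme solutions $(\alpha,\beta)$, as these determine
  the points~$x$ and their rays. The linear pieces of~$H$ correspond,
  in order, to the vertices of the right boundary chain of~$K$, so each
  piece is available in constant time. Binary search gives $c_0$,
  $a(c_0)$, and~$b(c_0)$. If $\Delta(c_0)\ge0$, the extreme solutions
  are the one with $\alpha=a(c_0)$ and the one with $\beta=b(c_0)$.

  Otherwise we need the zero~$c^*$ of $\Delta=A+B$, where $A=a$ and
  $B=-b-\arccot$. Both $A$ and~$B$ are increasing. Each inherits a
  sorted list of breakpoints from one monotone branch of~$H$, and has
  an explicit formula on each piece between them. Let $c_A$ and~$c_B$
  be the medians, in the two lists, of the breakpoints not yet compared
  with~$c^*$. Then
  \[
    \Delta(\min\{c_A,c_B\})\;\le\;A(c_A)+B(c_B)\;\le\;
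    \Delta(\max\{c_A,c_B\}).
  \]
  The middle term has the sign of $c_B(\lambda-\mu)-1-\lambda\mu$,
  where $\lambda=\tan a(c_A)$ and $\mu=\tan b(c_B)$. If it is negative,
  then $c^*>\min\{c_A,c_B\}$, and if not, then
  $c^*\le\max\{c_A,c_B\}$. Either answer disposes of half of one list.

  After $O(\log m)$ steps one list is exhausted, and we know a piece of
  that function containing~$c^*$. We finish the other list by binary
  search: a breakpoint outside this piece lies on a known side
  of~$c^*$, and at a breakpoint inside it we can find the sign
  of~$\Delta$. On the intersection of the two pieces obtained,
  $\lambda=\tan a(c)$ and $\mu=\tan b(c)$ are known affine functions
  of~$c$, and $c^*$ is the unique root there of the quadratic equation
  $c(\lambda-\mu)=1+\lambda\mu$.
\end{proof}

\paragraph{Sorting.}

Fix any ray~$\theta_0$. We process the sites~$q$ by increasing
$g_q(\theta_0)$, and in case of equality by increasing $|q-o|$. By
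Observation~\ref{obs:height}(ii) and Section~\ref{sec:prelim}, every
site comes after all sites that dominate it.

Let $R$ be the set of skyline points among the sites processed so far,
and let $G=\min_{r\in R}g_r$. We cut~$\Theta$ open at~$\theta_0$,
obtaining an interval with $\theta_0$ at both ends. We store~$G$ as a
subdivision of this interval into closed \emph{blocks}, kept in order
in a balanced search tree. Each block has an \emph{owner} $r\in R$ with
$G=g_r$ on the block. The first site is a skyline point, and initially
owns everything.

\paragraph{Testing a site.}

Let $q$ be the next site. We decide whether it is a skyline point, and
if it is, we find a \emph{seed}: a ray~$\theta$ with
$g_q(\theta)<G(\theta)$.

Suppose first that $q\notin\INT K$, and write $q=\theta(t)$. We look up
an owner of~$\theta$ and compute~$G(\theta)$. By transitivity, if $q$
is dominated at all, then it is dominated by a skyline point, which is
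already in~$R$. By Observation~\ref{obs:height}(i), this happens
exactly when $G(\theta)\le t$, and then we discard~$q$. Otherwise $q$
is a skyline point, and $\theta$ is a seed because $g_q(\theta)=t$.

Suppose now that $q\in\INT K$. Then $q$ is a skyline point, since
$\varphi_r(q)\le-|r-q|^2<0$ for $r\ne q$. Let $x$ be the point
of~$\theta_0$ at height $g_q(\theta_0)$, and let $s$ be the vertex with
$|x-s|=|q-s|$ given by Lemma~\ref{lem:primitives}(i). Because of the
sorting, every $r\in R$ satisfies $r\domieq x$. Thus $R$ lies in the
closed disk with center~$s$ that has $q$ on its boundary. Extend the
segment $sq$ beyond~$q$ until it meets $\partial K$ in a point~$z$. The
unique point of the disk nearest to~$z$ is~$q$, so $|q-z|<|r-z|$ for
all $r\in R$. Observation~\ref{obs:height}(iii) now provides a seed.

In both cases we spend $O(\log n+\log m)$ time.

\paragraph{Inserting a skyline point.}

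A new skyline point~$q$ changes the envelope on the set
\[
  I=\{g_q<G\}=\bigcap_{r\in R}\{g_q<g_r\}.
\]
Distinct skyline points are incomparable, so by
Theorem~\ref{theo:cross} each set on the right is an open arc. Because
of the sorting, none of these arcs contains~$\theta_0$. Hence $I$ is a
single open interval. It contains the seed, and by continuity $g_q=G$
at both of its ends.

To find the right end~$e$ of~$I$, we walk through the blocks from the
seed to the right. In each block we apply
Lemma~\ref{lem:primitives}(ii) to $q$ and the owner, obtaining at most
four ties. We stop at the first such tie that lies in the block and to
the right of the seed. This tie is~$e$. Indeed, inside~$I$ the site~$q$
has no tie with any site of~$R$. In the first block that reaches~$e$,
the ray~$e$ is a tie with the owner while the rays just before it are
not, so $e$ is an endpoint of an arc of ties. The left end is found in
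the same way.

We delete the blocks covered by the closure of~$I$, cut~$I$ out of the
at most two other blocks that meet it, and make the closure of~$I$ a
block with owner~$q$. Finally, we add $q$ to~$R$.

\paragraph{Running time.}

An insertion creates at most two blocks: one for~$q$, and one more if
an old block is split. All but at most two of the blocks visited during
an insertion are deleted. The walks therefore take $O(n)$ steps in
total, each costing $O(\log n+\log m)$. Together with the convex hull,
the sorting, and the tests, this comes to
$O(m\log m+n(\log n+\log m))$. Collinear locations were handled in
Section~\ref{sec:prelim}, so the proof of the main result
of~\cite{source} is complete.

\begin{theo}
  For any $n$ sites and any $m$ locations in the plane, the skyline
  points can be found deterministically in $O((n+m)\log(n+m))$ time and
  $O(n+m)$ space.
\end{theo}

\section{Conclusions}
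\label{sec:conclude}

We have reduced the planar spatial skyline problem to a lower envelope
of functions of one variable, built by one sort and one pass of
insertions. For $k$ skyline points the final envelope has at most
$2k-1$ blocks. Together with~$K$, it decides in $O(\log k+\log m)$ time
whether a proposed new site is dominated.

The sweep in~\cite{source,biniaz} handles arbitrary additive weights,
whereas equation~\eqref{eq:angles} relies on the weights~$|p|^2$ that
arise for skylines. It would be interesting to know whether the
consistent subset problem of~\cite{biniaz}, which is also a question
about Euclidean bisectors, admits a similar shortcut.

\end{document}
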